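\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bW}{{\bf W}}

\begin{document}

\title{Difference between metals and semiconductors in the Casimir
effect for test bodies of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Casimir interactions of metal and semiconductor test bodies are
compared without the proximity force approximation or perturbation
theory. For bodies of any shape, a plasma-like metal is proved to differ
from an ideal metal by at most a length, one quarter of the plasma
wavelength. An undoped semiconductor differs from it by at least a fixed
factor. For any body above a plate, the ratio of the force to that on a
gold plate lies above a curve rising to unity if the plate is a metal.
It lies below a curve falling to $(\varepsilon_0-1)/(\varepsilon_0+1)$
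if the plate is a semiconductor of static permittivity $\varepsilon_0$,
and this constant is optimal. The sign of the slope of the ratio itself
is shown not to be a property of the plate material.
\end{abstract}

\maketitle

In this paper we prove that metals and semiconductors behave in
qualitatively different ways in the Casimir effect, whatever the shapes
of the test bodies. Such a difference was reported by Chen, Mohideen,
Klimchitskaya and Mostepanenko \cite{chen}, who measured the force
between an Au coated sphere and a Si plate. Their ratio of the Au-Si
force to the Au-Au force falls from 0.74 at 62.33\,nm to 0.63 at
200\,nm, and they took this decrease as the mark of a semiconductor.
Their theory combined the Lifshitz formula with the proximity force
approximation and an additive treatment of roughness. The influence of
charge carriers was later measured \cite{doping,deman} and computed
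\cite{piro}. Quite recently, permittivities have been estimated from
force curves by machine learning, again within the proximity force
approximation \cite{shelden}. Beyond that approximation there are
expansions for gently curved surfaces \cite{bek,teo} and numerical
results for particular shapes and materials (see, e.g.,
Ref.~\cite{hartmann}).

Parts of real microdevices have edges, pores and roughness, so one would
like to know what distinguishes the two classes of materials
independently of geometry. The known general theorems give the sign of
the force between mirror images \cite{kk06,bachas}, bounds for plane
mirrors \cite{ljr,hj}, and bounds for a point dipole near a structured
body \cite{venk}. The closeness of real metals to ideal ones is known
analytically from expansions in the penetration depth
\cite{schwinger,geyer}. Below we show that real metal bodies of any
shape are bound at least as strongly as ideal ones from which a surface
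layer of fixed thickness has been removed, whereas a semiconductor
always loses a fixed fraction of the binding energy [Eqs.~(\ref{Emm})
and (\ref{Ems})]. For an arbitrary body above a plate we obtain sharper
inequalities for the force and its gradient [Eqs.~(\ref{Fm}) and
(\ref{Fs})]. They include retardation and all multiple reflections and
involve no expansion parameter. To our knowledge these are the first
shape-independent bounds that separate metals from semiconductors. The
work is theoretical, and no new measurement is reported.

We put $c=1$ and count binding energies and attractive forces as
positive. The bodies are in vacuum. They are nonmagnetic and have local
isotropic permittivities $\varepsilon(i\xi)=1+\chi(i\xi)$. Inside a
body $\chi$ is positive, nonincreasing in $\xi$, and bounded at each
$\xi>0$. It may depend on position. We speak of a metal and of a
semiconductor, respectively, if at all frequencies
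\begin{equation}
\xi^2\chi(i\xi)\geq\delta^{-2},
\qquad\qquad
\varepsilon(i\xi)\leq\varepsilon_0<\infty .
\label{classes}
\end{equation}
The first condition holds for the plasma model supplemented by arbitrary
interband absorption, with $\delta=1/\omega_p=\lambda_p/2\pi$. The
second holds for an undoped semiconductor of static permittivity
$\varepsilon_0$ with an arbitrary absorption spectrum. As in
Ref.~\cite{chen}, we work at zero temperature. Nonzero temperature,
relaxation and doping are discussed near the end.

We start with two bodies which occupy bounded open sets $B_1$ and $B_2$
with disjoint closures. No smoothness is required. At a fixed $\xi>0$,
consider the Hilbert space of vector fields with the norm
\begin{equation}
\|\bE\|^2=\int d^3x\left(|\nabla\times\bE|^2+\xi^2|\bE|^2\right).
\label{norm}
\end{equation}
A body $B$ defines an operator $V$ in this space by
$(\bE,V\bE)=\xi^2\int_B\chi|\bE|^2d^3x$. The operator $A=V(1+V)^{-1}$
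is the product of the free Green function and the $T$ operator of the
body. The scattering formula for the Casimir energy \cite{kk06,kk08}
therefore reads
\begin{equation}
{\cal E}=-\frac{\hbar}{2\pi}\int_0^\infty d\xi\,
\Tr\ln\left(1-A_2^{1/2}A_1A_2^{1/2}\right).
\label{tgtg}
\end{equation}
It is symmetric in the two bodies. Completing the square gives
\begin{equation}
(\bE,A\bE)=\min_{\bU}\left\{\|\bU-\bE\|^2+
\xi^2\int_B\chi|\bU|^2d^3x\right\}.
\label{var}
\end{equation}
For an ideal metal ($\chi\to\infty$) one minimizes $\|\bU-\bE\|^2$ over
the fields which vanish in $B$. Then $A$ is the projector $\Pi_B$ onto
the orthogonal complement of these fields. Since they are all admissible
in Eq.~(\ref{var}), $0\leq A\leq\Pi_B$ for any material. We denote the
energy of ideal metal bodies by ${\cal E}_{\rm id}[B_1,B_2]$ and
consider configurations for which it is finite.

The first step is a lower bound for a metal. Let $d({\bf x})$ be the
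distance from ${\bf x}$ to the complement of $B$. Let $B'$ be the part
of $B$ where $d>\pi\delta/2=\lambda_p/4$. We call $\bE$ an incident
field if $(\bE,\bW)=0$ for every $\bW$ which vanishes outside $B$. This
is the weak form of the statement that $\bE$ has no sources in the body.
Define
\begin{equation}
w=\cos(d/\delta)\ \ \mbox{outside}\ B',
\qquad w=0\ \ \mbox{in}\ B'.
\label{cut}
\end{equation}
This is a Lipschitz function, equal to unity outside $B$. Because
$|\nabla d|\leq1$, it satisfies $w^2+\delta^2|\nabla w|^2\leq1$ almost
everywhere. For any field $\bU$ the Cauchy-Schwarz inequality then gives
\begin{equation}
|\nabla\times(w\bU)|^2\leq
\bigl(w|\nabla\times\bU|+|\nabla w||\bU|\bigr)^2\leq
|\nabla\times\bU|^2+\delta^{-2}|\bU|^2 .
\label{cs}
\end{equation}
We integrate this over $B$ and use $w\leq1$ and Eq.~(\ref{classes}).
Outside $B$ nothing has changed, so that
$\|w\bU\|^2\leq\|\bU\|^2+\xi^2\int_B\chi|\bU|^2d^3x$. For an incident
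field we also have $(\bE,w\bU)=(\bE,\bU)$. Hence
\begin{equation}
\|w\bU-\bE\|^2\leq\|\bU-\bE\|^2+\xi^2\int_B\chi|\bU|^2d^3x .
\end{equation}
The field $w\bU$ vanishes in $B'$ and is thus admissible for an ideal
metal filling $B'$. Minimizing over $\bU$, we find for all incident
fields
\begin{equation}
(\bE,\Pi_{B'}\bE)\leq(\bE,A\bE)\leq(\bE,\Pi_B\bE).
\label{Am}
\end{equation}
If only a coating is metallic, the lower bound holds with $B'$
constructed from the coating. Cutoffs depending on the distance to a
boundary are a standard tool of spectral theory \cite{davies}, and high
scalar barriers have been compared with Dirichlet obstacles up to an
error term \cite{stollmann}. The choice (\ref{cut}) leaves no error term
and applies to the Maxwell field.

The next step is an upper bound for a semiconductor. We insert
$\bU=\bE-\sigma\Pi_B\bE$ into Eq.~(\ref{var}). Inside $B$ one has
$\Pi_B\bE=\bE$, so there $\bU=(1-\sigma)\Pi_B\bE$. The expression in
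braces is therefore at most
$[\sigma^2+(\varepsilon_0-1)(1-\sigma)^2]\,\|\Pi_B\bE\|^2$. Taking
$\sigma=1-1/\varepsilon_0$, we get
\begin{equation}
A\leq(1-1/\varepsilon_0)\,\Pi_B .
\label{As}
\end{equation}

These bounds can be substituted into Eq.~(\ref{tgtg}). A field which
vanishes outside $B_1$ is annihilated by $A_2^{1/2}$, so every field in
the range of $A_2^{1/2}$ is incident on $B_1$. For $0\leq M<1$ the
quantity $-\Tr\ln(1-M)=\sum_n\Tr M^n/n$ increases with $M$. If $M$ is
multiplied by a positive number smaller than unity, this quantity is
reduced at least in the same proportion. Treating the bodies one after
the other, we obtain for two metals and for a metal and a semiconductor
\begin{eqnarray}
&&{\cal E}_{\rm id}[B_1',B_2']\leq{\cal E}_{\rm mm}\leq
{\cal E}_{\rm id}[B_1,B_2],
\label{Emm}\\
&&{\cal E}_{\rm ms}\leq(1-1/\varepsilon_0)\,{\cal E}_{\rm id}[B_1,B_2].
\label{Ems}
\end{eqnarray}

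Now let the first body be made of Au, and the second of Au, of another
metal X, or of a semiconductor S. Put
$\varphi={\cal E}_{\rm id}[B_1',B_2']/{\cal E}_{\rm id}[B_1,B_2]$, using
the larger of the two values of $\delta$. Then
\begin{equation}
\varphi\leq\frac{{\cal E}_{\rm Au,X}}{{\cal E}_{\rm Au,Au}}
\leq\frac1\varphi,
\qquad
\frac{{\cal E}_{\rm Au,S}}{{\cal E}_{\rm Au,Au}}\leq
\frac{1-1/\varepsilon_0}{\varphi}.
\label{Eratio}
\end{equation}
Suppose that the whole configuration is magnified $L$ times. The energy
of ideal metals scales as $1/L$, so $\varphi$ depends only on
$\delta/L$. As this parameter decreases to zero, the sets $B'$ increase
to $B$ and the projectors $\Pi_{B'}$ increase strongly to $\Pi_B$. By
monotone convergence, applied to one body at a time, $\varphi$ increases
to unity. Thus, for every pair of shapes, the ranges (\ref{Eratio})
allowed to a metal and to a semiconductor become disjoint as soon as
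$\varphi^2>1-1/\varepsilon_0$, and remain so at all larger scales.

We now pass from energies to the measured quantities, for which the
second body is taken to be a thick homogeneous plate with a flat
surface. The first body, called the probe, may have any shape, roughness
and composition. Its lowest point is at $x_3=0$, and the surface of the
plate is at $x_3=-z$. Let ${\bf k}$ be the wave vector along the plate
and $q^2=k^2+\xi^2$. The waves coming from the plate are
\begin{equation}
(Jb)({\bf x})=\sum_{\alpha=\bot,\|}\int\frac{d^2k}{2\pi\sqrt{2q}}\,
b_\alpha({\bf k})\,{\bf e}_\alpha\,e^{i{\bf k}\cdot{\bf x}-qx_3},
\qquad x_3>0,
\label{J}
\end{equation}
where ${\bf e}_\bot=\hat{\bf x}_3\times\hat{\bf k}$ and
${\bf e}_\|=(q\hat{\bf k}+ik\hat{\bf x}_3)/\xi$. We continue this field
to $x_3<0$ as its mirror image, with even tangential components. For
either plane wave the integrand of Eq.~(\ref{norm}) is
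$2q^2e^{-2q|x_3|}$, and the two polarizations are orthogonal. Hence $J$
is an isometry, and $K=J^\dagger AJ$ satisfies $0\leq K\leq1$.

The fields $Jb$ are incident on the probe. Indeed, they solve the free
Maxwell equations at $x_3>0$, and any $\bW$ vanishing outside the probe
is the limit of its upward translates. Moreover, $(b,Kb)>0$ for
$b\neq0$, since the analytic field (\ref{J}) cannot vanish throughout
the probe.

The reflected part of the Green function of the plate is diagonal in the
waves (\ref{J}), with coefficients $-r_\alpha e^{-2qz}$, where
\begin{equation}
r_\bot=\frac{s-1}{s+1},\quad
r_\|=\frac{\varepsilon-s}{\varepsilon+s},\quad
s=\sqrt{1+\chi u},\quad u=\frac{\xi^2}{q^2}\leq1 .
\label{fresnel}
\end{equation}
The operator under the logarithm in the scattering formula is thus
$1-M$, with
\begin{equation}
M=r^{1/2}e^{-qz}Ke^{-qz}r^{1/2},\qquad 0\leq M\leq e^{-2\xi z}
\label{M}
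\end{equation}
(see Refs.~\cite{lmr,rahi} for the plane wave form of this formula).
Here $q$ and $r$ act by multiplication. With $N=M(1-M)^{-1}$, the force
$F=-\partial{\cal E}/\partial z$ is
\begin{equation}
F(z)=\frac{\hbar}{2\pi}\int_0^\infty f\,d\xi,\qquad f=2\Tr(qN).
\label{force}
\end{equation}
All traces below converge. To see this, note that $A$ depends only on
the field inside the probe. Each plane wave may therefore be multiplied
by a smooth cutoff of compact support in $x_3>-z/2$, which shows that
the diagonal of $M$ decays exponentially in $q$. The energy is finite at
all $z>0$ by comparison with an ideal sphere enclosing the probe above
an ideal plate \cite{emig}.

The force (\ref{force}) has three properties which we need. First,
$N=(1-M)^{-1}-1$ increases with $M$, and the replacement $M\to\kappa M$
with $0<\kappa\leq1$ turns $N$ into an operator not exceeding
$\kappa N$. The same then holds for $f$. In particular, the bounds
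(\ref{Am}) and (\ref{As}) for the material of the probe carry over to
the force.

Second, $f$ cannot increase when the products $r_\alpha e^{-2qz}$ are
reduced. This needs a separate proof, because the corresponding
operators $M$ are not ordered. Let $M_\tau=e^{-\tau p}Me^{-\tau p}$,
where $p_\alpha({\bf k})\geq0$ grows at most linearly with $q$. From
$dN=(1+N)\,dM\,(1+N)$ we have $dN/d\tau=-(pN+Np+2NpN)$, so that
\begin{equation}
-\frac{df}{d\tau}=4\Tr(qpN+qNpN)\geq0 .
\label{df}
\end{equation}
Each term is the trace of a product of two nonnegative operators, such
as $q$ and $NpN$. The choice $p=q$ is a displacement of the plate and
gives the gradient $g=-\partial f/\partial z=4\Tr(q^2N+qNqN)$. In the
same way,
\begin{equation}
-\frac{dg}{d\tau}=8\Tr\left(q^2pN+q^2NpN+2qNqpN+2pNqNqN\right)\geq0 .
\label{dg}
\end{equation}
Since $g$ also increases with $N$, it shares both properties of $f$.

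Third, the force is logarithmically convex. Put $Y=q^{1/2}Nq^{1/2}$.
Equations (\ref{df}) and (\ref{dg}) with $p=q$ give
\begin{eqnarray}
&&f=2\Tr Y,\qquad -f'=4\Tr[Y(q+Y)],\nonumber\\
&&f''=8\Tr(q^2Y+3qY^2+2Y^3)\geq8\Tr[Y(q+Y)^2],
\end{eqnarray}
where primes denote derivatives in $z$. The Cauchy-Schwarz inequality
yields $f'^2\leq ff''$. Logarithmic convexity survives integration over
$\xi$, so $\Lambda(z)=-F'(z)/F(z)$ is positive and nonincreasing. Its
limit is zero. Indeed, $f\geq2\Tr(qM)$ and $K$ is positive definite, so
for every $\eta>0$ the modes with $q<\eta$ alone give
$F\geq C_\eta e^{-2\eta z}$ at large $z$, with $C_\eta>0$. Consequently,
for any $\Delta>0$ and any probe, $F(z+\Delta)/F(z)$ rises monotonically
to unity and $F(z-\Delta)/F(z)$ falls monotonically to unity.

It remains to compare the reflection coefficients of different plates.
Differentiation of Eq.~(\ref{fresnel}) gives
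\begin{equation}
\chi\frac{\partial\ln r_\bot}{\partial\chi}=\frac1s,
\qquad
\chi\frac{\partial\ln r_\|}{\partial\chi}=
\frac1s\left[1-\frac{\chi(1-u)}{\varepsilon+1-u}\right].
\label{dr}
\end{equation}
Both expressions are positive. Since $s^2\geq\varepsilon u$, neither
exceeds $q/(\xi\sqrt\varepsilon)$. Equality holds at normal incidence,
where both coefficients are
$r_0=(\sqrt\varepsilon-1)/(\sqrt\varepsilon+1)$. Let us introduce the
length
\begin{equation}
\ell(\xi)=-\frac{\ln r_0(i\xi)}{2\xi}=
\frac1\xi\,\mbox{arsinh}\frac1{\sqrt{\chi(i\xi)}} .
\label{ell}
\end{equation}
For a metal $\ell\leq\delta$. The bound just found reads
$0<\partial\ln r_\alpha/\partial\chi\leq-2q\,\partial\ell/\partial\chi$.
We integrate it from $\chi_{\rm Au}$ to infinity, and also between
$\chi_{\rm Au}$ and $\chi_{\rm X}$. For all modes this gives
\begin{equation}
r_\alpha^{\rm Au}\geq e^{-2q\delta_{\rm Au}},\qquad
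e^{-2q\Delta_+}\leq\frac{r_\alpha^{\rm X}}{r_\alpha^{\rm Au}}\leq
e^{2q\Delta_-},
\label{rr}
\end{equation}
where $\Delta_\pm=\sup_\xi\max\{0,\pm(\ell_{\rm X}-\ell_{\rm Au})\}$.
For any metal $\Delta_+\leq\delta_{\rm X}$ and
$\Delta_-\leq\delta_{\rm Au}$. In the simple plasma model with
$\delta_{\rm X}>\delta_{\rm Au}$ one has
$\Delta_+=\delta_{\rm X}-\delta_{\rm Au}$ and $\Delta_-=0$. For a
semiconductor, $1\leq s\leq\varepsilon\leq\varepsilon_0$ implies
\begin{equation}
r_\alpha^{\rm S}\leq\kappa\leq
\kappa\,r_\alpha^{\rm Au}e^{2q\delta_{\rm Au}},
\qquad
\kappa=\frac{\varepsilon_0-1}{\varepsilon_0+1}.
\label{rs}
\end{equation}

We can now compare the forces on one and the same probe. Applying the
first two properties of $f$ to Eqs.~(\ref{rr}) and (\ref{rs}), we obtain
for $z>\delta_{\rm Au}$
\begin{eqnarray}
&&F_{\rm Au}(z+\Delta_+)\leq F_{\rm X}(z)\leq F_{\rm Au}(z-\Delta_-),
\label{Fm}\\
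&&F_{\rm S}(z)\leq\kappa\,F_{\rm Au}(z-\delta_{\rm Au}),
\label{Fs}
\end{eqnarray}
where the subscript labels the plate. The same inequalities hold for the
force gradients. By the third property, as $z$ increases,
\begin{equation}
\frac{F_{\rm X}(z)}{F_{\rm Au}(z)}\geq
\frac{F_{\rm Au}(z+\Delta_+)}{F_{\rm Au}(z)}\nearrow1,
\qquad
\frac{F_{\rm S}(z)}{F_{\rm Au}(z)}\leq
\kappa\,\frac{F_{\rm Au}(z-\delta_{\rm Au})}{F_{\rm Au}(z)}
\searrow\kappa .
\label{env}
\end{equation}
This is the form of the observation of Ref.~\cite{chen} which holds for
every probe. Both bounding curves are built from the force curve of the
gold plate, so no knowledge of the probe is needed to use them.

The result may also be expressed through the shift $D(z)$ for which
$F_{\rm Au}(z+D)$ equals the force at separation $z$ from the plate
under study. Logarithmic convexity gives
$F_{\rm Au}(y+h)\geq F_{\rm Au}(y)e^{-h\Lambda_{\rm Au}(y)}$. Hence
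Eqs.~(\ref{Fm}) and (\ref{Fs}) become
\begin{equation}
-\Delta_-\leq D_{\rm X}(z)\leq\Delta_+,
\qquad
D_{\rm S}(z)\geq
\frac{\ln(1/\kappa)}{\Lambda_{\rm Au}(z-\delta_{\rm Au})}
-\delta_{\rm Au}\to\infty .
\label{D}
\end{equation}
The shift of a metal stays in a fixed interval, while that of a
semiconductor is unbounded. An error in the separation on contact, which
dominated the theoretical error at short distances in Ref.~\cite{chen},
adds only a constant to $D$. It does not affect the range over which $D$
varies.

The lengths $\Delta_\pm$ are determined by the reflectance
${\cal R}=|r_0|^2$ at normal incidence and real frequencies. Since
${\rm Im}\,\varepsilon>0$ in the first quadrant of complex $\omega$, the
function $r_0(\omega)$ has no zeros and a bounded phase in the upper
half-plane. The Poisson formula for $\ln|r_0|$ thus applies and gives
\begin{equation}
\ell(\xi)=\frac1{2\pi}\int_0^\infty
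\frac{\ln[1/{\cal R}(\omega)]}{\omega^2+\xi^2}\,d\omega,
\qquad
\Delta_+\leq\frac1{4\pi^2}\int_0^\infty
\max\left\{0,\ln\frac{{\cal R}_{\rm Au}}{{\cal R}_{\rm X}}\right\}
d\lambda ,
\label{refl}
\end{equation}
where $\lambda=2\pi/\omega$. The bound on $\Delta_-$ follows by
exchanging the materials. The first relation is the usual dispersion
relation for reflectance, and a similar wavelength integral is known in
the theory of absorbers \cite{rozanov}. In particular, a plate which
reflects less than gold at every wavelength has $\Delta_-=0$ and cannot
attract any probe more strongly than gold does. This puts the
reflectivity argument of Ref.~\cite{chen} on an exact footing.

Let us examine how far these results could be strengthened. At a single
frequency and $z\to\infty$ one has $\|M\|\to0$, and the trace in
Eq.~(\ref{force}) is concentrated at $q=\xi$. The shift then tends to
$\ell_{\rm X}-\ell_{\rm Au}$ for every probe, so the length (\ref{ell})
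cannot be improved frequency by frequency. After integration over
frequency, the known first-order correction for parallel plates
\cite{schwinger} corresponds to a shift of $2\delta/3$ per surface. This
is to be compared with our bounds of $\delta$ for a plate and
$\pi\delta/2$ for an arbitrary shape. We do not claim that $\pi/2$ is
the best constant.

The constant $\kappa$, on the other hand, is optimal, and the
monotonicity in Eq.~(\ref{env}) cannot be transferred from the bounding
curves to the ratios themselves. Both facts follow from one example. For
a small dilute particle of volume $v$ and susceptibility $\chi_1$ at a
distance $h$ from the plate, Eq.~(\ref{force}) reduces to the
Casimir-Polder force
\begin{equation}
\Phi(h)=\frac{\hbar v}{4\pi^2}\int_0^\infty dq\,q^3e^{-2qh}
\int_0^qd\xi\,\chi_1(i\xi)\left[ur_\bot+(2-u)r_\|\right].
\label{cp}
\end{equation}
In the dilute limit such forces are additive. Let the probe consist of
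two particles. The lower one has
$\chi_1\propto\omega_0/(\omega_0^2+\xi^2)$ with $\omega_0\to0$. It is
attracted with a force $\beta/z^4$ by any metal and $\kappa\beta/z^4$ by
the semiconductor, where $\beta$ is a constant. Taken alone at large
$z$, it shows that $\kappa$ in Eq.~(\ref{Fs}) cannot be reduced.

The second particle is placed higher by $H$ and has
$\chi_1\propto1/(\omega_1^2+\xi^2)$ with a fixed $\omega_1$. For it
$\Phi(h)=O(h^{-5})$. As $h\to\infty$, the ratio
$\Phi_{\rm S}/\Phi_{\rm Au}$ tends to an average of the coefficients
(\ref{fresnel}) at $\varepsilon=\varepsilon_0$, which is strictly less
than $\kappa$. We choose $H$ so large that
$\Phi_{\rm S}(2H)<\kappa\Phi_{\rm Au}(2H)$. Then
\begin{equation}
\frac{F_{\rm S}(z)}{F_{\rm Au}(z)}=
\frac{\kappa\beta+z^4\Phi_{\rm S}(z+H)}{\beta+z^4\Phi_{\rm Au}(z+H)}
\end{equation}
tends to $\kappa$ both as $z\to0$ and as $z\to\infty$, and is less than
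$\kappa$ at $z=H$. For a metal with $\chi_{\rm X}<\chi_{\rm Au}$ the
same is true with $\kappa$ replaced by unity. With this probe,
therefore, both ratios fall and later rise. The conclusion rests on
strict inequalities at three separations, so it persists when the
densities, the sizes and $\omega_0$ are small but nonzero.

A few remarks on temperature and charge carriers are in order. The
inequalities (\ref{Emm}), (\ref{Ems}), (\ref{Fm}) and (\ref{Fs}) were
proved at each $\xi>0$. They therefore hold for the sum over the nonzero
Matsubara frequencies $\xi_l$ at any temperature, and
Eq.~(\ref{classes}) is then needed only at these frequencies. The
disputed zero-frequency term is left out of this statement, and the
limits of large $z$ and $L$ refer to zero temperature.

In this form the bounds cover relaxation and doping. For Au with
$\hbar\omega_p=9.0\,$eV one has $\delta=21.9\,$nm. A Drude relaxation
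parameter $\hbar\gamma=0.035\,$eV multiplies this by
$\sqrt{1+\gamma/\xi_1}$, which gives 24.2\,nm at 300\,K. For undoped Si,
$\varepsilon_0\approx11.9$ and $\kappa\approx0.85$. The carriers in the
plate of Ref.~\cite{chen}, with $\omega_p=6.37\times10^{14}\,$rad/s and
$\gamma=10^{13}\,{\rm s}^{-1}$, add at most 6.4 to
$\varepsilon(i\xi_l)$ at 300\,K, so that $\kappa\approx0.90$. At zero
temperature and without relaxation, the same plate satisfies the first
condition (\ref{classes}) with $\delta=0.47\,\mu$m. Its force ratio must
then return to unity at large separations for every probe, in line with
the computations for parallel plates \cite{piro}.

Finally we estimate the size of these effects in the experiment of
Ref.~\cite{chen}. For this illustration only, we take the Au-Au curve
from the approximate sphere-plate formula used there. In the variables
$qz$ and $u$, that formula gives $z^3F_{\rm Au}$ as an integral which
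contains $z$ only through the argument of $\chi$. By Eq.~(\ref{dr}) this
integral is nondecreasing in $z$, so that
$F_{\rm Au}(z+D)/F_{\rm Au}(z)\geq(1+D/z)^{-3}$ for $D\geq0$. The upper
curve in Eq.~(\ref{env}) for undoped Si is then guaranteed to lie below
unity only beyond about $0.4\,\mu$m.

The bound for metals is effective at much shorter separations. A
plasma-model metal with $\hbar\omega_p=8.9\,$eV, a value typical of Cu,
has $\Delta_+=0.25\,$nm. Its force ratio differs from unity by at most
1.2\% at 62.33\,nm and 0.4\% at 200\,nm. The reported ratio of 0.63 at
200\,nm instead requires $D\geq33\,$nm. No plasma-model metal with
$\hbar\omega_p$ above 3.6\,eV can produce such a shift.

In conclusion, we have shown that in the Casimir effect a metal differs
from an ideal metal by at most a length, and a semiconductor by at least
a factor. For the energy of two bodies of any shape, the length is
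$\lambda_p/4$ (34\,nm for Au) and the factor is $1-1/\varepsilon_0$. For
the force exerted by a plate on any body they improve to
$\lambda_p/2\pi$ and to the optimal value
$(\varepsilon_0-1)/(\varepsilon_0+1)$. The bounds do not fix the slope
of the force ratio for a particular probe, and the example above shows
that no statement valid for all probes can do so. They replace the slope
by the criterion (\ref{D}). This requires only two force curves taken
with the same probe, and it does not depend on the radius, roughness or
optical data of that probe or on a calibration of the absolute
separation.

\end{document}
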